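\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Patterson's conjecture for almost all twists}
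\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$, and let $K$ be a number field containing the $n$-th roots of unity.
Patterson's heuristic predicts that the normalised $n$-th order Gauss sums
$\widetilde g(h,\varpi)$, summed over the primes $\varpi$ of norm at most $X$, have a bias of
order $X^{1/2+1/n}/\log X$ governed by the $h$-th Fourier coefficient of a metaplectic theta
function. For $n\geq4$ this is no larger than $X^{3/4}$, the limit of the method of bilinear forms.
We prove the predicted formula, with a power saving, for every $n\geq4$ and almost all $h$,
in the range $N(h)^{1/2+\delta}\leq X\leq N(h)^{(n-2)/(n-3)-\delta}$.

The main input is a dispersion estimate that compares prime moduli with all moduli.
Its proof uses an exact evaluation of the correlations of Gauss sums, and the
recently announced Riemann hypothesis for Hecke characters of finite order.
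No formula for the theta coefficients is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of results}

Kummer noticed that cubic Gauss sums to prime moduli seem to favour the positive real direction.
Heath-Brown and Patterson \cite{HBP} proved that their arguments are nevertheless equidistributed.
Patterson \cite{Pat1} conjectured that Kummer's observation is explained by a term of order
$X^{5/6}/\log X$ in their sum over the primes of norm at most $X$.
Dunn and Radziwi{\l\l} \cite{DR} proved this under the Generalised Riemann Hypothesis, and an
unconditional proof is given in \cite{OA1}. Cubic Gauss sums are the Fourier coefficients of the
cubic theta function. For the coefficients of a cubic metaplectic cusp form, Dunn \cite{Dunn}
obtained a power saving over primes.

Patterson's heuristic applies in every order $n$. The Dirichlet series formed from normalised
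$n$-th order Gauss sums has a pole at $s=1/2+1/n$ \cite{Kub,KP}, and the primes should inherit
their share of the resulting bias. Much less is known when $n\geq4$. Patterson \cite{Pat2}
proved a small power saving. David, Dunn, Hamieh and Lin \cite{DDHL} proved the bound
$X^{5/6+\eps}$ for $n=4$, and conjectured a bias with exponent $3/4$. For function fields see \cite{Ma}.

There is a basic obstacle. The results for $n\geq 4$ over number fields, like that of \cite{Dunn}, pass through
Type-I and Type-II sums. A bilinear form of total length $X$, with a unimodular kernel and
bounded coefficients, can always be as large as $X^{3/4}$. Thus even a perfect Type-II estimate does not
detect the bias when $n\geq4$. As far as we know, no asymptotic formula over primes has been
obtained for any such $n$ over a number field. In this paper we prove one in every order,
for almost all values of the twist $h$.

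We first fix some notation. Let $n\geq3$, and let $K$ be a number field containing the group $\mu_n$ of
$n$-th roots of unity, which we embed in $\mathbb C^\times$. Let $S$ be a finite set of places
that contains the Archimedean places, those dividing $n$, and those ramified over $\mathbb Q$.
We take $S$ so large that the ring $\OO$ of $S$-integers is a principal ideal domain.
Let $\UU:=\OO^\times$ and $K_S:=\prod_{v\in S}K_v$, and let $N(x):=\prod_{v\in S}|x_v|_v$ be the module on $K_S$.
Thus $N(c)=\#(\OO/c\OO)$ for $0\neq c\in\OO$. Let $e(\cdot)$ be the restriction to $K_S$ of the standard
character of $\mathbb A_K/K$, and let $(\frac{\bullet}{c})$ be the $n$-th power residue symbol. For $h,c\in\OO$ with $c\neq0$ put
\begin{equation*}
g(h,c):=\sum_{x \bmod c}\Big(\frac xc\Big)e\Big(\frac{hx}{c}\Big)
\quad\text{and}\quad \widetilde g(h,c):=N(c)^{-1/2}g(h,c).
\end{equation*}
These sums do not change when $h$ or $c$ is multiplied by an element of $\UU^n$. Fix $\eta\in K_S^\times$, and let
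\begin{equation*}
\CC:=(\OO\cap\eta K_S^{\times n})/\UU^n\quad\text{and}\quad \HH:=(\OO\setminus\{0\})/\UU^n
\end{equation*}
be the sets of moduli and of twists. Finitely many choices of $\eta$ account for all the prime ideals outside $S$
(Lemma \ref{cft}). Our object of study is
\begin{equation}\label{Pdef}
\PP(h,X):=\sum_{\substack{\varpi\in\CC\text{ prime}\\ N(\varpi)\leq X}}\widetilde g(h,\varpi)\log N(\varpi).
\end{equation}

Let $\zeta_S(s)$ be the Dedekind zeta function of $K$ with the Euler factors at $S$ removed, and let $\kappa$ be
its residue at $s=1$. Put
\begin{equation}\label{rhodef}
\theta:=\frac12+\frac1n,\qquad \beta:=\frac{\zeta_S(2)}{\kappa},\qquad
\rho(h):=\Res_{s=\theta}\sum_{c\in\CC}\frac{\widetilde g(h,c)}{N(c)^s},\qquad
\bb(h):=\frac{\beta\rho(h)}{\theta}.
\end{equation}
Up to a constant, $N(h)^{1/(2n)}\rho(h)$ is the $h$-th Fourier coefficient of a theta function on the
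$n$-fold metaplectic cover of $\operatorname{GL}_2$. By \emph{Patterson's conjecture} in order $n$ we mean the statement
\begin{equation}\label{conj}
\PP(h,X)=\bb(h)X^{\theta}+o(X^\theta).
\end{equation}

\begin{remark}\label{ERHremark}
Our proofs use the Riemann hypothesis for Hecke characters of finite order, which we quote from
\cite[Corollary~21.9]{ERH}. That preprint followed Alp\"oge's announcement, in November 2026, of a proof for Dirichlet
$L$-functions (see \cite[\S1]{Sono}). These results are very recent. A reader who prefers not to rely on them
may read all our results as conditional on Theorem \ref{ERHthm}, for the characters of $K$ of order dividing $n$.
\end{remark}

\begin{theorem}\label{mainthm}
Let $n\geq3$ and $\eps>0$. For all $H,X\geq1$ we have
\begin{equation*}
\sum_{\substack{h\in\HH\\ N(h)\leq H}}\ \sup_{1\leq x\leq X}\big|\PP(h,x)-\bb(h)x^{\theta}\big|^2
\ll_\eps (HX)^\eps\big(HX+H^{1/n}X^{2-1/n}\big).
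\end{equation*}
\end{theorem}

This is to be compared with the size of the main term.

\begin{theorem}\label{sizethm}
For all sufficiently large $H$ we have
\begin{equation*}
\sum_{\substack{h\in\HH\\ N(h)\leq H}}|\bb(h)|^2\asymp H^{1-1/n}.
\end{equation*}
\end{theorem}

Thus the root mean square of $\bb(h)$ has order $H^{-1/(2n)}$. Up to a factor $(HX)^\eps$, the bound in Theorem \ref{mainthm} equals
$\sum_{N(h)\leq H}|\bb(h)X^\theta|^2$ multiplied by
\begin{equation}\label{ratio}
\Big(\frac{H}{X^2}\Big)^{1/n}+\Big(\frac{X^{n-3}}{H^{n-2}}\Big)^{1/n}.
\end{equation}
For $n=4$ and $K=\mathbb Q(i)$, a lower bound for the mean square of the theta coefficients was proved by
de Faveri, Dunn and Hoffstein \cite{FDH} using Rankin--Selberg theory.

\begin{corollary}\label{maincor}
Let $n\geq4$ and $\delta>0$, and let $H$ be large. Consider the range
\begin{equation}\label{range}
H^{1/2+\delta}\leq X\leq H^{(n-2)/(n-3)-\delta}.
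\end{equation}
\begin{enumerate}
\item[(i)] For all but $O_\delta(H^{1-\delta/(3n)})$ of the $h\in\HH$ with $N(h)\leq H$, the formula
\begin{equation*}
\PP(h,X)=\big(\bb(h)+O(H^{-1/(2n)-\delta/(4n)})\big)X^{1/2+1/n}
\end{equation*}
holds simultaneously for all $X$ in \eqref{range}.
\item[(ii)] The formula
\begin{equation*}
\PP(h,X)=\big(1+O(H^{-\delta/(4n)})\big)\bb(h)X^{1/2+1/n}
\end{equation*}
holds simultaneously for all $X$ in \eqref{range}, outside a set of $h$ that contributes a proportion
$O_\delta(H^{-\delta/(3n)})$ of the sum in Theorem \ref{sizethm}.
\end{enumerate}
\end{corollary}

The lower limit in \eqref{range} is the natural one, since a typical main term is smaller than $X^{1/2}$ when $X<H^{1/2}$.
For quartic Gauss sums the range is $H^{1/2+\delta}\leq X\leq H^{2-\delta}$.
In every order the primes may be larger than the twist by a fixed power. There Theorem \ref{mainthm} is stronger, even as an
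upper bound for the mean square of $\PP(h,X)$, than the optimal $n$-th order large sieve (see \cite{FDH,Fav}).
The latter gives a term $H^{2/n}X^{2-1/n}$, which exceeds the main term when $X>H$.

If one only asks for the mean value over $h$, then in every order the bias can be followed beyond $X=H^2$.

\begin{theorem}\label{meanthm}
Let $\xi\in K_S^\times$, $w\in C_c^\infty(0,\infty)$, and $\HH_\xi:=(\OO\cap\xi K_S^{\times n})/\UU^n$. For $H,X\geq1$ we have
\begin{equation}\label{mean1}
\sum_{h\in\HH_\xi}w\Big(\frac{N(h)}H\Big)\big(\PP(h,X)-\bb(h)X^\theta\big)\ll_{\eps,w}(HX)^\eps(X+HX^{1/2}).
\end{equation}
Moreover, there is a function $C$ on $K_S^\times/K_S^{\times n}$, not identically zero, such that
\begin{equation}\label{mean2}
\sum_{h\in\HH_\xi}w\Big(\frac{N(h)}H\Big)\bb(h)=C(\xi)H^{1-1/n}\int_0^\infty w(t)t^{-1/n}dt+O_{\eps,w}(H^{1-2/n+\eps}).
\end{equation}
\end{theorem}

When the leading constant in \eqref{mean2} is non-zero, this is an asymptotic formula for
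$H^{1+\delta}\leq X\leq H^{2+2/(n-2)-\delta}$.

\begin{remark}
We do not prove \eqref{conj} for a fixed $h$, and this remains open for every $n\geq4$.
When $n=3$, Theorem \ref{mainthm} detects the bias for $H$ as small as $X^\delta$, but for fixed $h$ it gives only $\PP(h,X)\ll X^{5/6+\eps}$.
\end{remark}

We deduce Theorem \ref{mainthm} from two mean square estimates for smooth sums. For $T\geq1$, a \emph{weight of height $T$} is a sum of
$O(1)$ functions $x^{it}W_1(x)$, where $t\in[-T,T]$ and $W_1$ is smooth, is supported in $[1/4,4]$, and satisfies $W_1^{(j)}\ll_j1$
for all $j\geq0$. We write $\widehat W(s):=\int_0^\infty W(x)x^{s-1}dx$. We fix a smooth function $W_0$, supported in $[1/2,2]$, with
$\widehat W_0(\theta)=1$. Let $\vartheta(c):=\log N(c)$ if $c$ is prime, and $\vartheta(c):=0$ otherwise. Let
\begin{equation*}
\TT(h,Y;W):=\sum_{c\in\CC}\widetilde g(h,c)W\Big(\frac{N(c)}Y\Big)
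\quad\text{and}\quad
\PP(h,Y;W):=\sum_{c\in\CC}\vartheta(c)\widetilde g(h,c)W\Big(\frac{N(c)}Y\Big)
\end{equation*}
be the Type-I sum and the smoothed sum over primes. For a function $F$ on $\HH$ put
\begin{equation*}
\|F\|_H:=\Big(\sum_{N(h)\leq H}|F(h)|^2\Big)^{1/2}.
\end{equation*}
The following dispersion estimate is proved in \S\ref{dispsec}.

\begin{prop}\label{disp}
Let $H\geq1$ and $0<Y\leq H$. Let $W$ be a weight of height $T$, and let $\lambda_0,\lambda_1\in[-1,1]$.
If $(\lambda_0+\lambda_1)\widehat W(\theta)=0$, then
\begin{equation*}
\|\lambda_0\beta\TT(\cdot,Y;W)+\lambda_1\PP(\cdot,Y;W)\|_H\ll_\eps (HT)^\eps(HY)^{1/2}.
\end{equation*}
\end{prop}

In \S\ref{type1sec} we combine it with Kubota's functional equation to obtain our Type-I estimate.

\begin{prop}\label{type1}
For $H,Y\geq1$ we have
\begin{equation*}
\|\TT(\cdot,Y;W_0)-Y^\theta\rho\|_H\ll_\eps(HY)^{1/2+\eps}.
\end{equation*}
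\end{prop}

\subsection{Brief sketch of the method}
In this outline we leave out the weights and the units.

\subsubsection{Long averages}
Suppose that $H\geq X$. We expand the mean square of $\PP(h,X)$ and apply Poisson summation in $h$.
The Gauss sums that this creates cancel the ones already present, and leave
\begin{equation*}
\frac HX\sum_{0<N(u)\ll X^2/H}\Big|\sum_{N(\varpi)\asymp X}\Big(\frac u\varpi\Big)\log N(\varpi)\Big|^2 .
\end{equation*}
The $n$-th powers $u$ contribute $\asymp HX(X^2/H)^{1/n}$, which is the size of the bias.
The other $u$ contribute $O(X^{2+\eps})$ by the Riemann hypothesis. The link between Gauss sums and $n$-th powers under
Poisson summation is central to the dispersion estimate of \cite{DR} and to \cite{OA2}.

This determines the size of the vector $h\mapsto\PP(h,X)$, but not its direction. To find the direction we subtract $\beta$ times the
sum over all moduli, including those that are not squarefree or not coprime to $h$. The correlations of these Gauss sums have an
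explicit Euler product. In the variance of the difference, the frequency $u=v^n$ then carries the factor
\begin{equation*}
1-\zeta_S(2)\prod_{p\mid v}\big(1-N(p)^{-1}\big).
\end{equation*}
This factor has mean value zero over $v$, so the main term disappears. The sum over all moduli is evaluated by Kubota's theory.

\subsubsection{Short averages}
For $H<X$ the error $X^{2+\eps}$ can be improved. Neither $\PP(h,X)$ nor $\bb(h)$ changes appreciably when $h$ is multiplied
by an $n$-th power. So the error at each $h$ with $N(h)\leq H$ is repeated about $(X/H)^{1/n}$ times in the
average over $N(h)\leq X$, and we save this factor by positivity. We take this device from \cite{OA2}, where sixth powers are used
in the same way for sums of the M\"obius function.

\subsection{Conventions}
Implied constants may depend on $K$, $S$, $n$, $\eps$, and the fixed smooth functions. The value of $\eps>0$ may change from line to line.
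The variables $h,u$ run over $\HH$, and $c,c'$ run over a fixed set of representatives of $\CC$, unless we say otherwise.
From \S\ref{mainsec} onwards, $d,v$ run over generators of the non-zero ideals of $\OO$, one for each ideal.
The letter $p$ denotes a generator of a prime ideal, and $\varphi$ is the Euler function of $\OO$.
The symbol $(\frac xc)$ is $0$ if $(x,c)\neq1$, and is $1$ if $c$ is a unit.

\section{Preliminaries and background}

\subsection{Residue symbols}
Let $\RR:=K_S^\times/\UU K_S^{\times n}$ and $R:=\#\RR$. The map $(c)\mapsto c$ is a homomorphism from the group of fractional
ideals of $\OO$ onto $\RR$. In this way we regard the characters of $\RR$ as Hecke characters.

For $0\neq u\in\OO$, let $\chi_u$ be the Hecke character attached to $K(u^{1/n})/K$. If $u=p^ku_p$ with $p\nmid u_p$, then
\begin{equation*}
\chi_u(p)=\Big(\frac{u_p}p\Big)\quad\text{if } n\mid k,\qquad \chi_u(p)=0\quad\text{if }n\nmid k.
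\end{equation*}
Its conductor has norm $O(N(u))$. We call $u$ \emph{special} if $(u)$ is the $n$-th power of an ideal. The special elements of $\HH$
are the products $\epsilon v^n$, where $\epsilon\in\UU/\UU^n$ and the ideal $(v)$ are uniquely determined.

\begin{lemma}\label{cft}
The character $\chi_u$ is a character of $\RR$ if and only if $u$ is special. The map $c\mapsto(c)$ is a bijection from $\CC$ to the set of
ideals of $\OO$ whose image in $\RR$ is that of $\eta$.
\end{lemma}

\begin{proof}
Since $\OO$ is a principal ideal domain, $K_S^\times/\UU$ is the quotient of the id\`ele class group by the local units outside $S$.
By class field theory, $\RR$ is the Galois group of the maximal abelian extension of exponent $n$ that is unramified outside $S$.
By Kummer theory this extension is $K(\UU^{1/n})$. This proves the first claim, and gives $R=[\UU:\UU^n]=n^{|S|}$.
We also have $[K_S^\times:K_S^{\times n}]=\prod_{v\in S}n^2|n|_v^{-1}=n^{2|S|}$. Hence $\UU\cap K_S^{\times n}=\UU^n$, and the second claim follows.
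\end{proof}

In particular, for $\epsilon\in\UU$ the symbol $(\frac\epsilon c)$ takes the same value for all $c\in\CC$. If $u=\epsilon v^n$ is special we call
this value $\nu(u)$. We put $\nu(u):=0$ if $u$ is not special. We also put
\begin{equation*}
m(u):=\zeta_S(2)\prod_{p\mid u}\big(1-N(p)^{-1}\big).
\end{equation*}
Summing over ideals $(v)$, we have
\begin{equation}\label{mseries}
\sum_{(v)}\frac{1}{N(v)^{nz}}=\zeta_S(nz)\quad\text{and}\quad\sum_{(v)}\frac{m(v)}{N(v)^{nz}}=\frac{\zeta_S(2)\zeta_S(nz)}{\zeta_S(nz+1)}.
\end{equation}
Both functions are holomorphic in $\Re(z)>0$, apart from a simple pole at $z=1/n$. They have \emph{the same} residue $\kappa/n$ there,
and they grow at most polynomially in vertical strips.

\subsection{Hecke $L$-functions}

\begin{theorem}\label{ERHthm}\emph{\cite[Corollary~21.9]{ERH}}
Let $\chi$ be a Hecke character of finite order of a number field. Every zero of $L(s,\chi)$ with $0<\Re(s)<1$ satisfies $\Re(s)=1/2$.
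\end{theorem}

From now on $L(s,\chi)$ denotes the $L$-function over $K$ with the Euler factors at $S$ removed. Suppose that the conductor of $\chi$ has norm $Q$.
By the usual arguments \cite[\S5.7]{IK}, Theorem \ref{ERHthm} implies that
\begin{equation}\label{lindelof}
L(s,\chi),\ \frac{L'}{L}(s,\chi)\ll\big(Q(2+|s|)\big)^\eps\quad\text{for}\quad \Re(s)\geq\tfrac12+\eps,\quad |s-1|\geq\tfrac14 .
\end{equation}
If $V$ is a weight of height $T$, then uniformly for bounded $\sigma$ we have
\begin{equation}\label{weightbd}
\widehat V(\sigma+it)\ll1\quad\text{and}\quad\int_{\mathbb R}|\widehat V(\sigma+it)|(2+|t|)^\eps dt\ll T^\eps.
\end{equation}

\begin{lemma}\label{linear}
Let $Y\geq1/4$, let $V$ be a weight of height $T$, and let $\lambda_0,\lambda_1\in[-1,1]$. For $u\in\HH$ we have
\begin{equation*}
\sum_c\big(\lambda_0\beta+\lambda_1\vartheta(c)\big)\Big(\frac uc\Big)V\Big(\frac{N(c)}Y\Big)
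=\frac{\nu(u)}R\big(\lambda_0m(u)+\lambda_1\big)\widehat V(1)Y+O\big((N(u)TY)^\eps Y^{1/2}\big).
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{cft} we may sum over all ideals $(c)$ after inserting $R^{-1}\sum_\psi\overline\psi(\eta)\psi(c)$, where $\psi$ runs over the
characters of $\RR$. The Dirichlet series of $\psi(c)(\frac uc)$ is $L(s,\psi\chi_u)$ with the Euler factors at $p\mid u$ removed.
It has a pole only if $u$ is special and $\psi=\overline{\chi_u}$. In that case $\overline\psi(\eta)=\nu(u)$, and the residue at $s=1$ is $m(u)/\beta$.
Apply Mellin inversion to this series and to its logarithmic derivative, and move the contour to $\Re(s)=1/2+\eps$.
The result follows from \eqref{lindelof} and \eqref{weightbd}, since the proper prime powers contribute $O(Y^{1/2+\eps})$.
\end{proof}

\subsection{Poisson summation}\label{poissonsec}
Theorem \ref{ERHthm} says nothing about characters of infinite order. We therefore need a form of Poisson summation whose weights
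depend only on norms and on classes modulo $n$-th powers. We obtain it by averaging, as in Tate's thesis \cite{Tate}.

Let $\mathbb T:=\{t\in K_S^{\times n}:N(t)=1\}$. By the unit theorem, $\UU^n$ is discrete and cocompact in $\mathbb T$.
Normalise the Haar measure so that $\mathbb T/\UU^n$ has volume $1$. For $\lambda>0$, let $y_\lambda\in K_S^{\times n}$ be the element of norm $\lambda$ whose
finite components are $1$ and whose Archimedean components are equal and positive. For a Schwartz--Bruhat function $\Phi$ on $K_S$ put
\begin{equation*}
\Phi^*(x):=\int_{K_S}\Phi(x')e(xx')dx'\quad\text{and}\quad\Phi^\natural(x):=\int_{\mathbb T}\Phi(xt)dt\quad(x\in K_S^\times),
\end{equation*}
where $dx'$ is the self-dual measure. The value $\Phi^\natural(x)$ depends only on $N(x)$ and on the class of $x$ in the finite group
$K_S^\times/K_S^{\times n}$. We have $K_S^{\times n}=\mathbb T\times\{y_\lambda:\lambda>0\}$, and we give $K_S^\times$ the Haar measure
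$d^\times x$ that restricts to $dt\,d\lambda/\lambda$. For $\xi\in K_S^\times$ let
\begin{equation*}
M_\xi(z):=\int_{\xi K_S^{\times n}}\Phi^*(x)N(x)^zd^\times x .
\end{equation*}
This integral converges absolutely for $\Re(z)>0$. Integration by parts in $\lambda$ shows that it decays rapidly in vertical strips there.
By Mellin inversion,
\begin{equation}\label{mellinPhi}
(\Phi^*)^\natural(x)=\frac1{2\pi i}\int_{(\sigma)}M_x(z)N(x)^{-z}dz\quad\text{for any}\quad\sigma>0.
\end{equation}
The same reasoning, applied to $\Phi$ in place of $\Phi^*$, shows that
\begin{equation}\label{Phidecay}
\Phi^\natural(x)\ll_\sigma N(x)^{-\sigma}\quad\text{for any}\quad\sigma>0.
\end{equation}

\begin{lemma}\label{poisson}
Let $0\neq b\in\OO$. Let $r:\OO/b\OO\to\mathbb C$ be invariant under multiplication by $\UU^n$, and put $F(h):=\sum_{u\bmod b}r(u)e(hu/b)$.
Then for $H>0$ we have
\begin{equation*}
F(0)\Phi(0)+\sum_{h\in\HH}F(h)\Phi^\natural\Big(\frac h{y_H}\Big)=Hr(0)\Phi^*(0)+H\sum_{u\in\HH}r(u)(\Phi^*)^\natural\Big(\frac{uy_H}b\Big).
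\end{equation*}
\end{lemma}

\begin{proof}
Since $S$ contains the ramified places, $\OO$ is a self-dual lattice in $K_S$. For $t\in\mathbb T$, Poisson summation gives
\begin{equation*}
\sum_{h\in\OO}F(h)\Phi\Big(\frac{ht}{y_H}\Big)=H\sum_{u\in\OO}r(u)\Phi^*\Big(\frac{uy_H}{bt}\Big).
\end{equation*}
Both $F$ and $r$ are invariant under $\UU^n$. Integrate over $t\in\mathbb T/\UU^n$ and unfold.
\end{proof}

\section{Kubota's Dirichlet series}

For $h\in\HH$ and $\Re(s)>1$ let
\begin{equation}\label{Ddef}
\mathcal D(h,s):=\zeta_S\Big(ns-\frac n2+1\Big)\sum_{c\in\CC}\frac{\widetilde g(h,c)}{N(c)^s}.
\end{equation}
This series occurs in the $h$-th Fourier coefficient of an Eisenstein series on the $n$-fold cover of $\operatorname{GL}_2$.
The next lemma contains everything that we use from the theory of metaplectic forms. It is due to Kubota \cite{Kub} and to Kazhdan and
Patterson \cite[Chapter~II]{KP}. See also \cite{BB} and \cite[\S1]{EP}.

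\begin{lemma}\label{kubota}
Let $h\in\HH$.
\begin{enumerate}
\item[(a)] The function $\mathcal D(h,s)$ continues holomorphically to $\mathbb C$, except for at most a simple pole at $s=\theta$, and it grows at most
polynomially in vertical strips. There is a constant $A=A(K,n)$ such that, for $0<\eps<1/4$,
\begin{equation}\label{convex}
\mathcal D(h,s)\ll N(h)^{1/2+2\eps}(1+|s|)^A\quad\text{when}\quad\Re(s)=-\eps.
\end{equation}
\item[(b)] \emph{(Periodicity theorem.)} We have $\rho(hv^n)=\rho(h)$ for all $0\neq v\in\OO$.
\end{enumerate}
\end{lemma}

Part (a) is usually stated for the product of $\mathcal D(h,s)$ with $\prod_{j=1}^{n-1}\Gamma(s-\frac12+\frac jn)^{[K:\mathbb Q]/2}$.
This product has at most simple poles at $\theta$ and $1-\theta$, and the pole at $1-\theta$ is accounted for by the gamma factor.
The bound \eqref{convex} follows from the functional equation, whose dependence on the size of $h$ is the factor $N(h)^{1/2-s}$, and from the
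trivial bound $\mathcal D(h,s)\ll N(h)^\eps$ on $\Re(s)=1+\eps$. By \eqref{rhodef}, the residue of $\mathcal D(h,s)$ at $s=\theta$ is $\zeta_S(2)\rho(h)$.

\section{Proof of Theorem \ref{mainthm} and Corollary \ref{maincor}}\label{mainsec}

Here we take Propositions \ref{disp} and \ref{type1} and Theorem \ref{sizethm} for granted. Their proofs, in \S\S\ref{corrsec}--\ref{type1sec},
do not use this section. Write
\begin{equation*}
\EE(h,X):=\sup_{1\leq x\leq X}|\PP(h,x)-\bb(h)x^\theta|.
\end{equation*}

\subsection{Smooth sums over primes}
For a weight $W$ of height $T$ let
\begin{equation*}
\Delta(h,Y;W):=\PP(h,Y;W)-\beta\rho(h)\widehat W(\theta)Y^\theta .
\end{equation*}
We have the identity
\begin{align}\label{threeterms}
\Delta(h,Y;W)&=\PP\big(h,Y;W-\widehat W(\theta)W_0\big)+\widehat W(\theta)\big(\PP(h,Y;W_0)-\beta\TT(h,Y;W_0)\big)\nonumber\\
&\quad+\beta\widehat W(\theta)\big(\TT(h,Y;W_0)-\rho(h)Y^\theta\big).
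\end{align}
The function $W-\widehat W(\theta)W_0$ is a weight of height $T$ whose Mellin transform vanishes at $\theta$.
So Proposition \ref{disp} applies to the first term. It applies to the second term with $(\lambda_0,\lambda_1)=(-1,1)$, and
Proposition \ref{type1} applies to the third. Hence
\begin{equation}\label{Deltabd}
\|\Delta(\cdot,Y;W)\|_H\ll(HT)^\eps(HY)^{1/2}\quad\text{for}\quad1\leq Y\leq H.
\end{equation}
Since $\TT(h,1;W_0)\ll1$, the case $Y=1$ of Proposition \ref{type1} also gives
\begin{equation}\label{rhocrude}
\|\rho\|_H\ll H^{1/2+\eps}.
\end{equation}

\subsection{The case $H\geq4X$}
Let $f$ be the continuous function on $(0,\infty)$ that equals $1$ on $(0,1]$, is linear on $[1,1+1/(2X)]$, and vanishes from
$1+1/(2X)$ onwards. On the line $\Re(s)=\sigma:=1/\log(3X)$ we have
\begin{equation}\label{fhat}
\widehat f(s)=\frac{2X}s\int_1^{1+1/(2X)}t^sdt\ll\min\{|s|^{-1},X|s|^{-2}\}.
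\end{equation}
Let $\Omega\geq0$ be a smooth function supported in $[1/2,2]$, with $\sum_{j\geq0}\Omega(t/2^j)=1$ for $t\geq1$.
Then $W_s(t):=t^{-s}\Omega(t)$ is a weight of height $1+|s|$.

Let $1\leq x\leq X$ and $x_0:=\lfloor x\rfloor$. For a positive integer $t$, the value $f(t/x_0)$ is $1$ if $t\leq x$ and $0$ otherwise. Moreover,
\begin{equation*}
\sum_{\substack{1\leq Y\leq4X\\ Y\text{ dyadic}}}\int_0^\infty\Omega\Big(\frac tY\Big)f\Big(\frac t{x_0}\Big)t^{\theta-1}dt=\frac{x^\theta}\theta+O(1).
\end{equation*}
We insert the factor $\sum_Y\Omega(N(\varpi)/Y)f(N(\varpi)/x_0)$ in \eqref{Pdef}, and apply Mellin inversion to $f$ both there and in the last display.
This gives
\begin{equation}\label{sharp}
\PP(h,x)-\bb(h)x^\theta=\sum_{\substack{1\leq Y\leq4X\\ Y\text{ dyadic}}}\frac1{2\pi i}\int_{(\sigma)}\widehat f(s)\Big(\frac{x_0}Y\Big)^s\Delta(h,Y;W_s)ds+O(|\rho(h)|).
\end{equation}
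Since $(x_0/Y)^s\ll1$, taking absolute values removes all dependence on $x$. Minkowski's inequality and \eqref{Deltabd}--\eqref{fhat} now yield
\begin{equation}\label{long}
\|\EE(\cdot,X)\|_H^2\ll(HX)^{1+\eps}\quad\text{for}\quad H\geq4X.
\end{equation}
This is Theorem \ref{mainthm} in the present case.

\subsection{The case $H<4X$}
Put $Z:=(4X/H)^{1/n}>1$. For a prime $\varpi$ we have $\widetilde g(h,\varpi)=\overline{(\frac h\varpi)}\,\widetilde g(1,\varpi)$ and
$|\widetilde g(1,\varpi)|=1$. So $\PP(hv^n,x)$ and $\PP(h,x)$ differ only in the terms with $\varpi\mid v$, and by at most $\log N(v)$.
Together with Lemma \ref{kubota}(b), this shows that
\begin{equation*}
\EE(h,X)\leq\EE(hv^n,X)+\log N(v).
\end{equation*}
We square this, and sum over $N(h)\leq H$ and over the $\asymp Z$ ideals $(v)$ with $N(v)\leq Z$. The product $hv^n$ has norm at most $4X$.
By the divisor bound, each element of $\HH$ arises from $O(X^\eps)$ pairs $(h,v)$. Therefore, by \eqref{long},
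\begin{equation*}
Z\|\EE(\cdot,X)\|_H^2\ll X^\eps\|\EE(\cdot,X)\|_{4X}^2+ZHX^\eps\ll X^{2+\eps}.
\end{equation*}
Dividing by $Z$ gives the bound $H^{1/n}X^{2-1/n+\eps}$. This completes the proof of Theorem \ref{mainthm}. \qed

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $X$ be a power of $2$ that lies within a factor $2$ of the range \eqref{range}. Then \eqref{ratio} is $O(H^{-\delta/n})$, so
Theorem \ref{mainthm} gives
\begin{equation*}
X^{-2\theta}\|\EE(\cdot,X)\|_H^2\ll H^{1-1/n-\delta/n+\eps}.
\end{equation*}
Hence the number of $h$ with $\EE(h,X)>H^{-1/(2n)-\delta/(4n)}X^\theta$ is $O(H^{1-\delta/(2n)+\eps})$. Similarly, the sum of $|\bb(h)|^2$ over the $h$
with $\EE(h,X)>H^{-\delta/(4n)}|\bb(h)|X^\theta$ is $O(H^{1-1/n-\delta/(2n)+\eps})$. Every point of \eqref{range} lies in $(X/2,X]$ for one of these
$O(\log H)$ values of $X$. Taking the union of the exceptional sets proves (i), and also (ii) by Theorem \ref{sizethm}.
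\end{proof}

\section{Correlations of Gauss sums}\label{corrsec}

For $c,c'\in\CC$ we have
\begin{equation}\label{rdef}
g(h,c)\overline{g(h,c')}=\sum_{u\bmod cc'}r(u;c,c')e\Big(\frac{hu}{cc'}\Big),
\end{equation}
where
\begin{equation*}
r(u;c,c'):=\sum_{\substack{x\bmod c,\ x'\bmod c'\\ xc'-x'c\equiv u\ (\mathrm{mod}\ cc')}}\Big(\frac xc\Big)\overline{\Big(\frac{x'}{c'}\Big)} .
\end{equation*}
A change of variables shows that $r(u;c,c')$ is invariant under multiplication of $u$ by $\UU^n$. Only reduced fractions $x/c$ and $x'/c'$
contribute. So by Lemma \ref{cft},
\begin{equation}\label{rzero}
r(0;c,c')=\delta_{c=c'}\,\varphi(c).
\end{equation}

\subsection{Exact evaluation}
We make no squarefree or coprimality assumption in the next lemma. It is essential that $c$ and $c'$ lie in the same class modulo $K_S^{\times n}$.

\begin{lemma}\label{local}
Let $u\in\HH$ and $c,c'\in\CC$. For a prime $p$, let $i,j,k$ be the exponents of $p$ in $c,c',u$ respectively. Then
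$r(u;c,c')=\prod_pr_p(i,j)$, where
\begin{equation*}
r_p(i,j)=\begin{cases}
\varphi(p^i)&\text{if }i=j<k,\\
\delta_{n\mid k}\,\varphi(p^k)-\delta_{k\geq1}N(p)^{k-1}&\text{if }i=j=k,\\
\varphi(p^k)\chi_u(p)^{i-k}&\text{if }i>j=k,\\
\varphi(p^k)\overline{\chi_u(p)}^{\,j-k}&\text{if }j>i=k,\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
In particular, $r(u;c,c')=(\frac uc)\overline{(\frac u{c'})}$ if $(c,c')=1$.
\end{lemma}

\begin{proof}
Write $c=p^ic_p$, $c'=p^jc'_p$, $u=p^ku_p$, and $\omega_p:=(\frac\bullet p)$. We factor $r(u;c,c')$ by the Chinese Remainder Theorem.
In the factor at $p$ we substitute $y=xc_p'$ and $y'=x'c_p$. This gives
\begin{equation*}
r(u;c,c')=\prod_p\omega_p\big(c^j/c'^{\,i}\big)\Sigma_p,\qquad
\Sigma_p:=\sum_{\substack{y\in(\OO/p^i)^\times,\ y'\in(\OO/p^j)^\times\\ yp^j-y'p^i\equiv u\ (\mathrm{mod}\ p^{i+j})}}\omega_p(y)^i\omega_p(y')^{-j}.
\end{equation*}
We apply Hilbert reciprocity to the pair $(-c,c')$. At each place of $S$, its Hilbert symbol equals that of $(-\eta,\eta)$, which is $1$.
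Hence the product of the tame symbols is $1$, that is,
\begin{equation*}
\prod_p\omega_p\big((-1)^{ij}(-c)^j/c'^{\,i}\big)=1.
\end{equation*}
It therefore suffices to show that $\omega_p(-1)^{(i+1)j}\Sigma_p=r_p(i,j)$. This is clear if $i=j=0$.

Suppose that $i>j$. The congruence has no solutions unless $k=j$. In that case each $y'$ determines $y\equiv u_p+y'p^{i-j}\pmod{p^i}$, and
$\omega_p(y)=\omega_p(u_p)$. Summing over $y'$ gives $\Sigma_p=\delta_{n\mid k}\,\varphi(p^k)\omega_p(u_p)^i$. The sign is $1$ when $n\mid j$, as required.

Suppose that $j>i$. In the same way we need $k=i$, and then $\Sigma_p=\delta_{n\mid k}\,\varphi(p^k)\omega_p(-u_p)^{-j}$.
When $n\mid i$ the sign is $\omega_p(-1)^j$, and it cancels the factor $\omega_p(-1)^{-j}$.

Finally suppose that $i=j\geq1$, so that the sign is $1$. There are no solutions if $k<i$. Otherwise $y\equiv y'+u/p^i\pmod{p^i}$.
If $k>i$ then $y\equiv y'\pmod p$, and $\Sigma_p=\varphi(p^i)$. If $k=i$, then $y/y'=1+u_p/y'$ takes each value modulo $p$ other than $0$ and $1$
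exactly $N(p)^{k-1}$ times. So $\Sigma_p=N(p)^{k-1}\big(\delta_{n\mid k}(N(p)-1)-1\big)$.
\end{proof}

\subsection{Summation over the moduli}

\begin{lemma}\label{double}
Let $Y\geq1/4$, let $V,V'$ be weights of height $T$, and let $\lambda_0,\lambda_1\in[-1,1]$. Put $a(c):=\lambda_0\beta+\lambda_1\vartheta(c)$.
For $u\in\HH$ we have
\begin{align*}
&\sum_{c,c'}a(c)a(c')r(u;c,c')V\Big(\frac{N(c)}Y\Big)V'\Big(\frac{N(c')}Y\Big)\\
&=\frac{|\nu(u)|}{R^2}\big(\lambda_1^2+(\lambda_0^2+2\lambda_0\lambda_1)m(u)\big)\widehat V(1)\widehat{V'}(1)Y^2
+O\big((N(u)TY)^\eps(Y+|\nu(u)|Y^{3/2})\big).
\end{align*}
\end{lemma}

\begin{proof}
We expand $a(c)a(c')$ into four terms.

First consider the three terms in which at least one variable, say $c=\varpi$, is prime. By Lemma \ref{local} we have
$r(u;\varpi,c')=(\frac u\varpi)\overline{(\frac u{c'})}$ unless $\varpi\mid c'$. For each $\varpi$ there are $O(1)$ multiples $c'$ in the support of the
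weights. For these, $r(u;\varpi,c')=0$ unless $\varpi\mid u$. In any case $|r(u;\varpi,c')|\leq N(\varpi)$, because $x$ determines $x'$.
So we may replace $r(u;c,c')$ by $(\frac uc)\overline{(\frac u{c'})}$, at the cost of an error $O((N(u)Y)^\eps Y)$.
The double sums then factor. Lemma \ref{linear} shows that these three terms give the main terms involving $\lambda_1^2$ and
$2\lambda_0\lambda_1m(u)$, with an acceptable error.

It remains to treat the term $\lambda_0^2\beta^2$. We use the product in Lemma \ref{local} to define $r(u;c,c')$ for all pairs of ideals.
We detect the conditions $c,c'\in\CC$ by inserting $R^{-2}\sum_{\psi,\psi'}\overline{\psi\psi'}(\eta)\psi(c)\psi'(c')$, where $\psi,\psi'$ run over
the characters of $\RR$. This leads to the series
\begin{equation*}
\mathcal Z(s,s'):=\sum_{(c),(c')}\frac{\psi(c)\psi'(c')r(u;c,c')}{N(c)^sN(c')^{s'}}=\prod_pE_p .
\end{equation*}
Put $q:=N(p)$, $A:=\psi(p)q^{-s}$, $B:=\psi'(p)q^{-s'}$ and $\chi:=\chi_u(p)$. Lemma \ref{local} gives
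\begin{equation}\label{Ep}
E_p=\sum_{0\leq i<k}\varphi(p^i)(AB)^i-\delta_{k\geq1}q^{k-1}(AB)^k
+\delta_{n\mid k}\,\varphi(p^k)(AB)^k\frac{1-AB}{(1-\chi A)(1-\overline\chi B)} .
\end{equation}
Therefore
\begin{equation*}
\mathcal Z(s,s')=\frac{L(s,\psi\chi_u)L(s',\psi'\overline{\chi_u})}{L(s+s',\psi\psi')}\prod_{p\mid u}F_p,
\qquad F_p:=E_p\,\frac{(1-\chi A)(1-\overline\chi B)}{1-AB}.
\end{equation*}
For $\Re(s),\Re(s')\geq1/2$ we have $|AB|\leq1/q$. Thus each $F_p$ is holomorphic and $O(k+1)$ there, and $\prod_{p\mid u}F_p\ll N(u)^\eps$.

We apply Mellin inversion to $V$ and $V'$, and move both contours to the line with real part $1/2+\eps$. By \eqref{lindelof} and \eqref{weightbd},
the resulting double integral is $O((N(u)TY)^\eps Y)$. By Lemma \ref{cft} we meet poles only if $u$ is special. The terms in which a residue is
taken in just one variable are then $O((N(u)TY)^\eps Y^{3/2})$.

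A residue in both variables occurs only for $\psi=\overline{\chi_u}$ and $\psi'=\chi_u$, so that $\psi\psi'=1$. At $s=s'=1$ we then have
$\chi A=\overline\chi B=1/q$ and $AB=1/q^2$. For $p\mid u$ the exponent $k$ is a positive multiple of $n$, and \eqref{Ep} becomes
\begin{equation*}
E_p=(1+q^{-1}-q^{-k})-q^{-k-1}+q^{-k}(1+q^{-1})=1+q^{-1}.
\end{equation*}
Hence $F_p=1-q^{-1}$. The double residue of $\mathcal Z$ is therefore
\begin{equation*}
\frac{\kappa^2}{\zeta_S(2)}\prod_{p\mid u}\big(1-N(p)^{-1}\big)=\frac{m(u)}{\beta^2}.
\end{equation*}
This gives the main term involving $\lambda_0^2m(u)$.
\end{proof}

\section{The dispersion estimate}\label{dispsec}

The field $K$ is totally complex, since $n\geq3$. In this section and the next, $\Phi$ is the product of the Gaussians $\exp(-2\pi x\overline x)$ at the
Archimedean places and the indicator functions of the valuation rings at the finite places of $S$. Then $\Phi$ and $\Phi^*$ are non-negative,
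and both are positive near $0$. So $M_\xi(1/n)>0$ for all $\xi$. Also $\Phi^\natural$ is positive, and $\Phi^\natural(xy_\lambda)$ is a decreasing function of
$\lambda$. Hence
\begin{equation}\label{Philower}
\Phi^\natural(h/y_H)\gg1\quad\text{for}\quad N(h)\leq H.
\end{equation}
The sums in Proposition \ref{disp} are empty if $Y<1/4$. By \eqref{Philower}, that proposition follows from the next one.

\begin{prop}\label{dispasymp}
There is a constant $C_0>0$ with the following property. Let $H\geq1$ and $1/4\leq Y\leq H$. Let $W$ be a weight of height $T$, let
$\lambda_0,\lambda_1\in[-1,1]$, and put $\GG(h):=\lambda_0\beta\TT(h,Y;W)+\lambda_1\PP(h,Y;W)$. Then
\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)|\GG(h)|^2=C_0(\lambda_0+\lambda_1)^2|\widehat W(\theta)|^2H^{1-1/n}Y^{2\theta}+O\big((HT)^\eps HY\big).
\end{equation*}
\end{prop}

\begin{proof}
Let $a(c)$ be as in Lemma \ref{double}. We expand the square, and apply Lemma \ref{poisson} to \eqref{rdef} with $b=cc'$.

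We begin with the two zero terms. The sum $g(0,c)$ vanishes unless $(c)$ is an $n$-th power, and $|g(0,c)|\leq N(c)$.
So the term $h=0$ is $\ll|\GG(0)|^2\ll Y^{1+2/n}\ll HY$. By \eqref{rzero}, the term $u=0$ is $\ll H\sum_{N(c)\leq4Y}a(c)^2\ll HY^{1+\eps}$.

For the other terms we use \eqref{mellinPhi}. The class of $uy_H/(cc')$ modulo $K_S^{\times n}$ is that of $u\eta^{-2}$, and so it does not depend on $c$ or $c'$.
These terms therefore contribute
\begin{equation}\label{dual}
\frac HY\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac{Y^2}H\Big)^z\sum_u\frac{M_{u\eta^{-2}}(z)}{N(u)^z}
\sum_{c,c'}a(c)a(c')r(u;c,c')V_z\Big(\frac{N(c)}Y\Big)V'_z\Big(\frac{N(c')}Y\Big)dz,
\end{equation}
where $V_z(x):=x^{z-1/2}W(x)$ and $V_z'(x):=x^{z-1/2}\overline{W(x)}$. For $0<\Re(z)\leq2$ these are weights of height $T+|z|$, so we can evaluate
the inner sum by Lemma \ref{double}. The error term in that lemma is the difference of two entire functions of $z$. Since $M_\xi(z)$ decays rapidly,
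we may move the contour separately for the main term and for the error term.

For the $u$ that are not special we move to $\Re(z)=1+2\eps$, where the sum over $u$ converges absolutely.
These $u$ contribute $\ll(HT)^\eps Y^2\leq(HT)^\eps HY$.

For the error terms of the special $u$ we move to $\Re(z)=1/n+2\eps$. They contribute
\begin{equation*}
\ll(HT)^\eps HY^{1/2}\Big(\frac{Y^2}H\Big)^{1/n}\ll(HT)^\eps HY^{1/2+1/n}\ll(HT)^\eps HY.
\end{equation*}

In the main terms we write $u=\epsilon v^n$. Put $M(z):=\sum_{\epsilon\in\UU/\UU^n}M_{\epsilon\eta^{-2}}(z)$. Their contribution to \eqref{dual} is
\begin{equation*}
\frac{HY}{R^2}\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac{Y^2}H\Big)^zM(z)\widehat W\big(z+\tfrac12\big)\widehat{\overline W}\big(z+\tfrac12\big)
\sum_v\frac{\lambda_1^2+(\lambda_0^2+2\lambda_0\lambda_1)m(v)}{N(v)^{nz}}\,dz.
\end{equation*}
By \eqref{mseries}, the only pole of the integrand in $\Re(z)>0$ is at $z=1/n$, where the sum over $v$ has residue $(\lambda_0+\lambda_1)^2\kappa/n$.
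We move the contour to $\Re(z)=\eps$. The residue gives the stated main term, with $C_0=\kappa M(1/n)/(nR^2)>0$, and the remaining integral
contributes $O(H^{1+\eps}Y)$.
\end{proof}

\section{Type-I estimates}\label{type1sec}

The bound \eqref{convex} is strong enough only for sums of length $Y\geq H$. We pass from the length $H$ to shorter lengths by the dispersion estimate.

\begin{proof}[Proof of Proposition \ref{type1}]
For $Y>0$ define the following functions of $h$:
\begin{equation*}
E(Y):=Y^{-\theta}\TT(\cdot,Y;W_0)-\rho\quad\text{and}\quad E^*(Y):=\sum_d\frac1{N(d)^2}E\Big(\frac Y{N(d)^n}\Big).
\end{equation*}
The series converges absolutely, since $E(Y)=-\rho$ for $Y<1/2$. We will use the elementary bound
\begin{equation}\label{dsum}
\sum_d\frac1{N(d)^2}\Big(1+\frac Y{N(d)^n}\Big)^{-1/n}\ll(1+Y)^{-1/n}\log(2+Y).
\end{equation}

Let $1\leq b\leq2$ and $W(x):=W_0(x)-b^{-\theta}W_0(x/b)$. Then $\widehat W(\theta)=0$, and $E(Y)-E(bY)=Y^{-\theta}\TT(\cdot,Y;W)$.
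This vanishes if $Y<1/4$. So Proposition \ref{disp} gives
\begin{equation*}
\|E(Y)-E(bY)\|_H\ll H^{1/2+\eps}\,\delta_{Y\geq1/4}\,Y^{-1/n}\quad\text{for}\quad0<Y\leq H.
\end{equation*}
Summing a geometric series, we obtain
\begin{equation}\label{cauchy}
\|E(Y)-E(H)\|_H\ll H^{1/2+\eps}(1+Y)^{-1/n}\quad\text{for}\quad0<Y\leq H.
\end{equation}

Next we expand the zeta factor in \eqref{Ddef}. Since $n/2-1-n\theta=-2$, Mellin inversion gives
\begin{equation*}
\frac1{2\pi i}\int_{(2)}\mathcal D(h,s)\widehat W_0(s)Y^{s-\theta}ds=E^*(Y)(h)+\zeta_S(2)\rho(h).
\end{equation*}
Move the contour to $\Re(s)=-\eps$, using Lemma \ref{kubota}(a). The residue at $s=\theta$ cancels the last term.
Hence $E^*(Y)(h)\ll N(h)^{1/2+\eps}Y^{-\theta}$ for $Y\geq1$, and so
\begin{equation}\label{Estar}
\|E^*(Y)\|_H\ll H^{1+\eps}Y^{-\theta}\ll H^{1/2+\eps}(1+Y)^{-1/n}\quad\text{for}\quad Y\geq H.
\end{equation}

By \eqref{cauchy} and \eqref{dsum} we have $\|E^*(H)-\zeta_S(2)E(H)\|_H\ll H^{1/2-1/n+\eps}$. With \eqref{Estar} this shows that
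$\|E(H)\|_H\ll H^{1/2-1/n+\eps}$. Using \eqref{cauchy} again, we find that
\begin{equation}\label{Eshort}
\|E(Y)\|_H\ll H^{1/2+\eps}(1+Y)^{-1/n}\quad\text{for}\quad0<Y\leq H.
\end{equation}
By \eqref{Eshort} and \eqref{dsum}, the last bound in \eqref{Estar} holds for all $Y>0$. Finally, M\"obius inversion gives
$E(Y)=\sum_d\mu(d)N(d)^{-2}E^*(Y/N(d)^n)$. A further use of \eqref{dsum} shows that $\|E(Y)\|_H\ll(HY)^\eps H^{1/2}Y^{-1/n}$ for all $Y\geq1$.
Multiplying by $Y^\theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizethm}]
We keep the notation of the last proof. Proposition \ref{dispasymp}, with $(\lambda_0,\lambda_1)=(1,0)$, $W=W_0$ and $Y=H$, gives
\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)|\rho(h)+E(H)(h)|^2=C_0\beta^{-2}H^{1-1/n}+O(H^{1-2/n+\eps}).
\end{equation*}
We use \eqref{Phidecay} with $\sigma=\eps$ for $N(h)\leq H$, and with $\sigma=3$ for $N(h)>H$. Proposition \ref{type1} then gives
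\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)|E(H)(h)|^2\ll H^\eps\sum_{j\geq0}2^{-3j}\|E(H)\|_{2^jH}^2\ll H^{1-2/n+\eps}.
\end{equation*}
By the triangle inequality,
\begin{equation}\label{rhoasymp}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)|\rho(h)|^2\sim C_0\beta^{-2}H^{1-1/n}\quad\text{as}\quad H\to\infty.
\end{equation}
With \eqref{Philower} this proves the upper bound $\|\rho\|_H^2\ll H^{1-1/n}$ for all $H\geq1$.

Let $L\geq1$. We use this upper bound on dyadic ranges, together with \eqref{Phidecay} for $\sigma=1/6$ and $\sigma=3$.
It follows that the $h$ with $N(h)\notin[H/L,LH]$ contribute $O(L^{-1/2}H^{1-1/n})$ to \eqref{rhoasymp}. Fix $L$ so large that this is less than half of
the main term. The weight is bounded on the remaining $h$, so $\|\rho\|_{LH}^2\gg H^{1-1/n}$ for large $H$. This is the lower bound.
\end{proof}

\section{The first moment}

\begin{proof}[Proof of Theorem \ref{meanthm}]
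We may assume that $N(\xi)=1$. Let $\phi$ be a smooth, compactly supported function on $\mathbb T$ with integral $1$. We now define $\Phi$ by
$\Phi(\xi ty_\lambda):=\phi(t)w(\lambda)$, and $\Phi:=0$ outside $\xi K_S^{\times n}$. Then $\Phi(0)=0$. The weight $\Phi^\natural(h/y_H)$ equals $w(N(h)/H)$ for
$h\in\HH_\xi$, and it vanishes for the other $h$.

Let $Y\geq1$, with no restriction in terms of $H$. Let $\GG$, $a(c)$ and $V_z$ be as in Proposition \ref{dispasymp} and its proof.
We apply Lemma \ref{poisson} with $b=c$ and $r(u)=(\frac uc)$, noting that $r(0)=0$ unless $c$ is a unit. By \eqref{mellinPhi},
\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)\GG(h)
=\frac H{Y^{1/2}}\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac YH\Big)^z\sum_u\frac{M_{u/\eta}(z)}{N(u)^z}
\sum_ca(c)\Big(\frac uc\Big)V_z\Big(\frac{N(c)}Y\Big)dz+O(H).
\end{equation*}
We insert Lemma \ref{linear}. For its error terms we move the contour to $\Re(z)=1+2\eps$. For its main terms we use \eqref{mseries}, and move the contour to
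$\Re(z)=\eps$. The result is
\begin{equation}\label{first}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)\GG(h)=C_\Phi(\lambda_0+\lambda_1)\widehat W(\theta)H^{1-1/n}Y^\theta+O\big((HYT)^\eps(Y+HY^{1/2})\big),
\end{equation}
where
\begin{equation*}
C_\Phi:=\frac\kappa{nR}\sum_{\epsilon\in\UU/\UU^n}\nu(\epsilon)M_{\epsilon/\eta}(1/n).
\end{equation*}
Proposition \ref{type1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{firsttype1}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)\big(\TT(h,Y;W_0)-\rho(h)Y^\theta\big)\ll(HY)^\eps HY^{1/2}.
\end{equation}

We apply \eqref{first} to the first two terms of \eqref{threeterms}, for which its main term vanishes, and \eqref{firsttype1} to the third. This shows that
\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)\Delta(h,Y;W)\ll(HYT)^\eps(Y+HY^{1/2}).
\end{equation*}
The identity \eqref{sharp} does not involve $H$. Taking $x=X$ there, and using \eqref{rhocrude} and \eqref{fhat}, we obtain \eqref{mean1}.

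Now take $(\lambda_0,\lambda_1)=(1,0)$, $W=W_0$ and $Y=H^2$ in \eqref{first}, and use \eqref{firsttype1}. After dividing by $\theta Y^\theta$ we find that
\begin{equation*}
\sum_h\Phi^\natural\Big(\frac h{y_H}\Big)\bb(h)=\theta^{-1}C_\Phi H^{1-1/n}+O(H^{1-2/n+\eps}).
\end{equation*}
By the proof of Lemma \ref{cft}, the elements $\epsilon/\eta$ lie in distinct classes modulo $K_S^{\times n}$. So $C_\Phi$ is a non-trivial linear combination,
with coefficients independent of $\Phi$, of the zeta integrals $\int\Phi^*(x)\chi(x)N(x)^{1/n}d^\times x$. Here $\chi$ runs over the characters of
$K_S^\times/K_S^{\times n}$. By Tate's local functional equation \cite{Tate}, each of these integrals is a fixed non-zero multiple of
\begin{equation*}
\int_{K_S^\times}\Phi(x)\overline{\chi(x)}N(x)^{1-1/n}d^\times x=\overline{\chi(\xi)}\int_0^\infty w(t)t^{-1/n}dt,
\end{equation*}
because the local $\gamma$-factors of unitary characters have no zeros or poles in $0<\Re(s)<1$. This proves \eqref{mean2}.
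The function $C$ is not identically zero, by the linear independence of characters.
\end{proof}

\end{document}
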